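\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Duality for irregular connections]{Duality for irregular connections without Stokes structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bloch--Esnault duality between de Rham cohomology and rapid decay homology for a meromorphic connection on a curve. It uses neither the Hukuhara--Levelt--Turrittin decomposition, nor an index formula, nor Verdier duality. An estimate for diagonally dominant systems shows that a form without periods is exact, and the Cauchy transform shows that a cycle without periods bounds.
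\end{abstract}
\subjclass[2020]{Primary 14F40, 34M35; Secondary 34D09}
\maketitle

\section{Introduction}

Let $P$ be a polynomial, and look at the integrals
\begin{align*}
&\int_\gamma P(w)\,e^{-w^2}dw &&\text{(Gauss)},\\
&\int_\gamma P(w)\,e^{w^3/3-xw}dw &&\text{(Airy)},
\end{align*}
taken over a contour $\gamma$ along whose ends the exponential decays. They vanish for all $\gamma$ if the integrand is the derivative of a function of the same shape. They vanish for all $P$ if $\gamma$ bounds a region in which the exponential decays. Bloch and Esnault \cite{BE} proved the converses of these statements, for every meromorphic connection on a compact Riemann surface.

The proofs known to us rest on the classification of irregular singular points: the formal decomposition of Levelt and Turrittin, and its lifting to sectors by the asymptotic existence theorem (see \cite{M,W}). In \cite{BE} this is combined with a surjectivity theorem of Malgrange, a count of Stokes lines and a comparison of Euler characteristics. Hien \cite{H}, and after him Fres\'an, Sabbah and Yu \cite{FSY}, combine it with Verdier duality on the real oriented blow-up. Hepler and Hohl \cite{HH} recover the theorem using enhanced ind-sheaves. Here we prove the two converses directly. No classification is needed, no solution is expanded asymptotically, and no dimension is computed. The argument is confined to curves.

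The ingredients are old. Lemma \ref{dom} is the usual integral equation proof that diagonal dominance gives an exponential dichotomy \cite{L,BL,C}; such equations also underlie the asymptotic existence theorem. Lemma \ref{basis} is a crude form of the shearing with which the formal theory begins \cite{W}. The duality argument in Lemma \ref{ray} is in the spirit of \cite{MS}. Lemma \ref{bound} is a global version of the Cauchy--Heine transform \cite{LR}, and rapid decay currents were used for this problem in \cite{H}. What we add is the observation that these tools suffice.

Let $X$ be a compact connected Riemann surface, $D\subset X$ a finite non-empty set, and $U=X\setminus D$. Let $E$ be a holomorphic vector bundle of rank $r$ on $X$ with a connection $\nabla:E\to E\otimes\omega(*D)$. We write $H^0_{DR}$ and $H^1_{DR}$ for the kernel and cokernel of
$$\nabla:\Gamma(X,E(*D))\to\Gamma(X,E\otimes\omega(*D)),$$
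and $\sE^\vee$ for the local system on $U$ of flat sections of the dual connection. Fix disjoint small closed disks about the points of $D$, each with a coordinate $z$ vanishing at the center. A section of $E$ or $E^\vee$ along some set is \emph{moderate} if its components in a holomorphic frame at the center are $O(|z|^{-N})$ for some $N$. It \emph{decays rapidly} if they are $O(|z|^N)$ for all $N$.

The chain group $\sC_p$ consists of the finite sums of symbols $c\otimes\ep$, linear in $\ep$. Here $c:\Delta^p\to X$ is a simplex not contained in $D$, the set $c^{-1}(D)$ is a union of faces, and $\ep$ is a section of $c^{-1}\sE^\vee$ over the convex set $\Delta^p\setminus c^{-1}(D)$ which decays rapidly as $c$ approaches $D$. The boundary is the usual one, with faces contained in $D$ left out. This is the relative complex of \cite{BE}. Its homology is denoted there by $H_p(X,D;E^\vee,\nabla^\vee)$, and here by $H_p$.

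The regularity of simplices is left implicit in \cite{BE}. We take them to be Lipschitz, so that one can integrate, and require $\arg z$ to stay bounded on a simplex as it approaches $D$. The second condition is tacit in \cite{BE}, where rapid decay at a logarithmic pole is said to force vanishing: the function $z^{\sqrt{-1}}$ does decay rapidly along a suitable spiral. Simplices which are smooth on the real blow-up satisfy both conditions. No assumption is made about the position of a simplex relative to Stokes lines.

For a section $u$, a $1$-form $\eta$, and simplices of dimension $0$ and $1$ respectively, put
$$(u,x\otimes\ep)=\pr{\ep}{u(x)},\qquad (\eta,c\otimes\ep)=\int_c\pr{\ep}{\eta}.$$
The integral converges for meromorphic $\eta$, since $\pr\ep\eta$ is bounded along $c$.

\begin{thm}[Bloch--Esnault]\label{main}
These formulas induce perfect pairings of finite dimensional complex vector spaces
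$$H^p_{DR}\times H_p\to\C,\qquad p=0,1.$$
\end{thm}

Besides standard analysis and topology, we quote three facts.
\begin{enumerate}
\item[(A)] A meromorphic linear differential system at $0$ is meromorphically equivalent to the companion system of a scalar equation (the cyclic vector lemma, \cite[II, Lemme 1.3]{D}).
\item[(B)] The field of convergent Puiseux series is algebraically closed.
\item[(C)] If $V$ is a vector bundle on $X$ and $N$ is large, then every smooth $(0,1)$-form with values in $V(ND)$ is $\db$ of a smooth section (Dolbeault's theorem and $H^1(X,V(ND))=0$).
\end{enumerate}

\begin{ex}
The two halves of the proof can be seen in outline for $X=\P^1$, $D=\{\infty\}$, $\nabla=d-2w\,dw$ and $\ep=e^{-w^2}$.

(i) If $\int_\R P\ep\,dw=0$, then $u=\ep^{-1}\int_{-\infty}^wP\ep\,dw$ is an entire solution of $\nabla u=P\,dw$. It is moderate on the rays where $\ep$ decays because the period vanishes, and on the rays where $\ep$ grows for free. By the Phragm\'en--Lindel\"of principle it is a polynomial.

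(ii) If all moments of a cycle $\gamma$ vanish, then $f(w)=\frac1{2\pi i}\int_\gamma\frac{\ep(v)\,dv}{v-w}$ decays rapidly. The function $f'+2wf$ has no jump across $\gamma$, so it is zero by Liouville's theorem. Thus $f$ is flat on each component of the complement of $\gamma$, and these components, with coefficient $f$, form a chain bounded by $\gamma$.
\end{ex}

\section{Chains}

The goal of this section is to straighten chains near $D$. The estimates we prove on the way will also handle differential forms.

\begin{thm}\label{straight}
Modulo boundaries, every element of $\sC_1$ is the sum of a chain in $U$ and finitely many terms $\ell\otimes\ep$, with $\ell$ a radius of one of the disks.
\end{thm}

We work in one disk. In a holomorphic frame a flat section satisfies $|d\ep/dz|\le C|z|^{-k}|\ep|$ for some $k\ge2$. By Gronwall's inequality, $|\ep|$ varies by a bounded factor on the disk of radius $|z|^k$ about $z$. Comparing $|\ep(z)|$ with its mean over the part of this disk lying in a given radius or closed sector $S$, we obtain
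\begin{equation}\label{gronwall}
\int_S|z|^{-N}|\ep|<\infty\ \text{ for all }N\quad\Longrightarrow\quad\ep\text{ decays rapidly on }S.
\end{equation}

Put $z=e^{-t}$. Flat sections are single valued in $t$, and the radii lift to the rays $\ell_\theta=\{\Im t=\theta\}$. The words ``bounded'', $O$ and $o$ refer to $\Re t\to+\infty$. Let $K$ be the field of convergent Puiseux series in $z$. Every nonzero $a\in K$ satisfies $a\sim be^{\rho t}$ for some $b\in\C^*$ and $\rho\in\Q$, and its derivative with respect to $t$ satisfies $a'=O(a)$. A change of basis over $K$ affects neither moderate growth nor rapid decay. In a basis over $K$ we write $\nabla u=(u'-Au)\,dt$ with $A=(a_{jk})$, and we give column vectors the maximum norm.

\begin{lem}\label{basis}
There is a basis over $K$ in which, for each $j$, either the $j$-th row of $A$ is bounded, or $a_{jj}$ is unbounded and $a_{jk}=o(a_{jj})$ for all $k\ne j$.
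\end{lem}

\begin{proof}
By (A) we may start from the companion matrix $A_0$ of a monic polynomial $P\in K[\xi]$ of degree $r$. If row vectors are identified with polynomials of degree $<r$, right multiplication by $A_0$ is multiplication by $\xi$ modulo $P$. By (B), $P=\prod(\xi-\lambda_j)$. Let $\lambda_1,\dots,\lambda_m$ be the bounded roots, and list the others in order of increasing growth. Put $w_j=1$ for $j\le m$ and $w_j=\lambda_j$ for $j>m$, and set
$$q_j=\prod_{i<j}\frac{\xi-\lambda_i}{w_i},\qquad\text{so that}\qquad \xi q_j=\lambda_jq_j+w_jq_{j+1}.$$
Let $G=(g_{jk})$ be the lower triangular matrix with rows $q_1,\dots,q_r$. The substitution $u\mapsto Gu$ replaces $A_0$ by $GA_0G^{-1}+G'G^{-1}$. As $q_{r+1}\equiv0$ modulo $P$, the first term has the $\lambda_j$ on the diagonal, the $w_j$ just above it, and zeros elsewhere.

The second term is bounded. Indeed, $\lambda_i=O(w_j)$ for $i\le j$, so for $k\le j$
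$$g_{jk}=O\Big(\frac{w_k\cdots w_{j-1}}{w_1\cdots w_{j-1}}\Big)=O(g_{kk}).$$
Hence $G=LH$ with $H$ diagonal and $L$ bounded and unitriangular. The matrices $L^{-1}$, $L'$ and $H'H^{-1}$ are bounded, and therefore so is $G'G^{-1}=L'L^{-1}+LH'H^{-1}L^{-1}$.

Finally, for each $j>m$ multiply the coordinate $u_j$ by $e^{(j-m)\mu t}$, where $\mu>0$ is a small rational number. The first $m$ rows stay bounded. In a row $j>m$, the diagonal entry is $\lambda_j+O(1)$, the next one is $O(e^{-\mu t}\lambda_j)$, and the rest are $O(e^{r\mu t})$, which is $o(\lambda_j)$ for small $\mu$.
\end{proof}

Call a matrix $B=(b_{jk})$ \emph{dominant} if $|\Re b_{jj}|\ge1+2\sum_{k\ne j}|b_{jk}|$ for all $j$.

\begin{lem}\label{dom}
Let $B(s)$ be continuous and dominant on a real interval $I$, let $g$ be continuous and bounded, and write $\|\cdot\|$ for the supremum over $I$.
\begin{enumerate}
\item[(i)] If $I=[a,\infty)$, then $du/ds=Bu+g$ has a solution with $\|u\|\le2\|g\|$.
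\item[(ii)] If $I=[a,b]$ and $u$ solves this equation except for a jump $h$ at one point, then $\|u\|\le2\big(|u(a)|+|u(b)|+|h|+\|g\|\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sign of $\Re b_{jj}$ is constant. Let $s_j$ be the left end of $I$ if it is negative, and the right end, possibly $\infty$, if it is positive. Put $e_j(s,\sigma)=\exp\int_\sigma^sb_{jj}$. For $\sigma$ between $s_j$ and $s$ we have $|e_j(s,\sigma)|\le1$, and the integral of $|e_j(s,\sigma)\Re b_{jj}(\sigma)|$ over this range is at most $1$. So the affine operator
$$(Tu)_j(s)=\int_{s_j}^se_j(s,\sigma)\Big(g_j+\sum_{k\ne j}b_{jk}u_k\Big)(\sigma)\,d\sigma$$
has linear part of norm at most $\frac12$, and $\|Tu\|\le\|g\|+\frac12\|u\|$. Its fixed point proves (i). In (ii), variation of constants gives $|u_j-(Tu)_j|\le|u_j(s_j)|+|h_j|$, and the estimate follows.
\end{proof}

Take $A$ as in Lemma \ref{basis}, and write $a_{jj}\sim b_je^{\rho_jt}$, $\rho_j>0$, for the unbounded rows. Along a line $t=t_1+s\zeta$, the equation $u'-Au=g$ becomes
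$$\frac{dv}{ds}=(\zeta A-N)v+\zeta e^{-Ns}g,\qquad v=e^{-Ns}u.$$
Suppose that
\begin{equation}\label{generic}
\Re\big(\zeta b_je^{i\rho_j\theta}\big)\ne0\quad\text{for all unbounded rows }j
\end{equation}
and all $\theta$ in a compact interval $J$. Then for each large $N$ the matrix $\zeta A-N$ is dominant in a region $\Im t\in J$, $\Re t\ge s_N$. Indeed, $N$ takes care of the bounded rows, and $\Re(\zeta a_{jj})$ eventually outweighs everything else in an unbounded row.

We apply this first to rays. Call $\theta$ \emph{generic} if \eqref{generic} holds with $\zeta=1$; this excludes a discrete set. Let $M_\theta$ be the space of flat sections of $E$ which are moderate on $\ell_\theta$, and $R_\theta$ the space of flat sections of $E^\vee$ which decay rapidly on $\ell_\theta$.

\begin{lem}\label{ray}
Let $\theta$ be generic. For every meromorphic form $\eta$, the equation $\nabla v=\eta$ has a moderate solution along $\ell_\theta$. Moreover, $M_\theta$ and $R_\theta$ are each other's annihilators.
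\end{lem}

\begin{proof}
Put $t=s+i\theta$ and let $N$ be large. By Lemma \ref{dom}(i), if $|g|\le e^{Ns}$ on $[s_N,\infty)$, then $u'-Au=g$ has a solution there with $|u|\le2e^{Ns}$. This gives the first assertion.

The pairing of two flat sections is constant, so $R_\theta$ annihilates $M_\theta$. Conversely, suppose $\ep$ annihilates $M_\theta$. Take $g$ as above with compact support. For large $s$, the solution $u$ agrees with an element of $M_\theta$, so $\pr\ep u=0$ there. Since $\pr\ep u'=\pr\ep g$, we get
$$\Big|\int_{s_N}^\infty\pr\ep g\,ds\Big|=|\pr\ep u(s_N)|\le C_N,$$
with $C_N$ independent of $g$. Taking the supremum over $g$ gives $\int|\ep|e^{Ns}ds<\infty$. This holds for all large $N$, so $\ep\in R_\theta$ by \eqref{gronwall}.
\end{proof}

Next we apply it to short slanted segments. These can cross any ray, generic or not. The following lemma holds for every connection, in particular for $E^\vee$.

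\begin{lem}\label{seg}
Let $\theta_0\in\R$, and let $\zeta=\kappa+i$ with $\kappa\in\R$ outside a finite set depending on $\theta_0$. There are $\delta,C>0$ with the following property. Let $[t_1,t_2]$ be a segment parallel to $\zeta$ in the region $|\Im t-\theta_0|\le\delta$, $\Re t\ge C$. If $u$ solves $u'-Au=g$ on it, except for a jump $h$ at one point, then
$$\|u\|\le C\big(|u(t_1)|+|u(t_2)|+|h|+\|g\|\big).$$
\end{lem}

\begin{proof}
For $\theta=\theta_0$, each condition in \eqref{generic} excludes at most one $\kappa$. For any other $\kappa$, the conditions persist on an interval $|\theta-\theta_0|\le\delta$. Fix a large $N$ and apply Lemma \ref{dom}(ii) to $e^{-Ns}u$, noting that $|s|\le2\delta$ on the segment.
\end{proof}

On these segments $|z|$ varies by a bounded factor. So for any two rays close enough to $\ell_{\theta_0}$ we have a Phragm\'en--Lindel\"of principle:
\begin{equation}\label{PL}
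\parbox{.84\textwidth}{\itshape A solution of $\nabla u=\eta$, with $\eta$ meromorphic, which is moderate on both rays is moderate between them. A flat section which decays rapidly on both rays decays rapidly between them.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{straight}]
After subdividing and reversing paths, we need only treat $c\otimes\ep$ with $c(s)=e^{-t(s)}$ for $0\le s<1$ and $c(1)=0$. We may discard any initial piece of $c$. We claim that, for a suitable $\zeta=\kappa+i$, the section $\ep$ is a sum of at most two flat sections $\ep_\nu$ with the following property for some $\theta_\nu$:
\begin{equation}\label{claim}
\parbox{.84\textwidth}{\itshape $\ep_\nu$ decays rapidly on the union of the segments parallel to $\zeta$ joining the points $t(s)$ to $\ell_{\theta_\nu}$.}
\end{equation}
Let $[\alpha,\beta]$ be the set of limit points of $\Im t(s)$ as $s\to1$. Choose $\zeta$ and $\delta$ so that Lemma \ref{seg} applies to $E^\vee$ at both $\alpha$ and $\beta$.

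Suppose $\alpha=\beta$. Take generic $\theta_1<\alpha<\theta_2$ within $\delta$ of $\alpha$, and close enough for \eqref{PL} to apply to $E$. An element of $M_{\theta_1}\cap M_{\theta_2}$ is then moderate along $c$, so it pairs to zero with $\ep$. By Lemma \ref{ray}, $\ep=\ep_1+\ep_2$ with $\ep_\nu\in R_{\theta_\nu}$. On the segment parallel to $\zeta$ from $\ell_{\theta_1}$ through $t(s)$ to $\ell_{\theta_2}$, consider the function equal to $-\ep_1$ before $t(s)$ and to $\ep_2$ after it. Its two end values and its jump $\ep(t(s))$ all decay rapidly as $s\to1$. Lemma \ref{seg} gives \eqref{claim}.

Suppose $\alpha<\beta$. For generic $\theta\in(\alpha,\beta)$, the path meets $\ell_\theta$ arbitrarily far out. So $\ep$ annihilates $M_\theta$, and $\ep\in R_\theta$. By \eqref{PL} and compactness, $\ep$ decays rapidly on every strip $\alpha'\le\Im t\le\beta'$ with $\alpha<\alpha'<\beta'<\beta$. Take $\alpha'<\alpha+\delta$ and $\beta'>\beta-\delta$. By Lemma \ref{seg}, $\ep$ also decays rapidly on the segments joining points $t(s)$ outside the strip to the strip. So \eqref{claim} holds with $\ep_1=\ep$ and $\theta_1=\alpha'$.

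Now slide $c$ along the segments, by the homotopy
$$c_\tau(s)=c(s)\exp\big(\tau\zeta(\Im t(s)-\theta_\nu)\big),\qquad c_\tau(1)=0,\qquad0\le\tau\le1.$$
It has bounded argument, and it is Lipschitz because $|c\,dt/ds|=|dc/ds|$. Cut the square $[0,1]^2$ into two triangles and attach the coefficient $\ep_\nu$. By \eqref{claim} this is an element of $\sC_2$. It shows that $c\otimes\ep_\nu$ is homologous to $c_1\otimes\ep_\nu$ plus a chain in $U$. The path $c_1$ runs inside a radius on which $\ep_\nu$ decays rapidly, and a linear homotopy inside that radius finishes the proof.
\end{proof}

\section{de Rham Cohomology}

We first check that the pairings pass to homology and cohomology. Let $u$ be a section of $E$ with poles on $D$, meromorphic or just smooth. Then $d\pr\ep u=\pr\ep{\nabla u}$, and $\pr\ep u$ tends to $0$ at $D$ along a simplex $c\otimes\ep$. Hence
\begin{equation}\label{stokes}
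(\nabla u,\gamma)=(u,\p\gamma),\qquad\gamma\in\sC_1.
\end{equation}
Next let $\eta$ be a meromorphic form and $c\otimes\ep$ a $2$-simplex. The holomorphic form $\pr\ep\eta$ has a primitive along $c$ on the convex set $\Delta^2\setminus c^{-1}(D)$. This primitive is Lipschitz, and its local Lipschitz constant tends to $0$ at $c^{-1}(D)$. So it extends continuously to $\Delta^2$ and is constant on each edge mapped into $D$. Summing its increments along the edges gives $(\eta,\p(c\otimes\ep))=0$. Thus both pairings are well defined.

\begin{thm}\label{inj}
The map $H^0_{DR}\to H_0^*$ is bijective. The space $H^1_{DR}$ is finite dimensional, and the maps $H^1_{DR}\to H_1^*$ and $H_1\to(H^1_{DR})^*$ are injective.
\end{thm}

Since $\dim H^0_{DR}\le r$, this implies Theorem \ref{main}. The proof consists of two lemmas.

At each point of $D$, cover $[0,2\pi]$ by finitely many intervals with generic end points, for each of which \eqref{PL} holds for $E$. The end points give a finite set of radii. Let $\sC_1'\subset\sC_1$ be spanned by the chains in $U$ and the chains $\ell\otimes\ep$ with $\ell$ one of these radii.

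\begin{lem}\label{exact}
Let $\eta\in\Gamma(X,E\otimes\omega(*D))$, and let $\Phi$ be a linear form on $\sC_0$ such that $\Phi(\p\gamma)=(\eta,\gamma)$ for all $\gamma\in\sC'_1$. Then $\Phi=(u,\,\cdot\,)$ for some $u\in\Gamma(X,E(*D))$ with $\nabla u=\eta$.
\end{lem}

\begin{proof}
Since $\sC_0=\bigoplus_{x\in U}E_x^\vee$, the form $\Phi$ is given by a section $u$ of $E$ over $U$, not yet known to be continuous. For a path from $x$ to $y$ in $U$, the hypothesis reads
$$\pr\ep u(y)-\pr\ep u(x)=\int_x^y\pr\ep\eta.$$
So $u$ is holomorphic and $\nabla u=\eta$. Now let $\ell_\theta$ be one of the chosen radii and let $\ep\in R_\theta$. The hypothesis gives $\pr\ep u(x)=-\int_x^0\pr\ep\eta$ for $x$ on this radius, and this tends to $0$ with $x$.

Let $v$ be a moderate solution of $\nabla v=\eta$ along $\ell_\theta$, as in Lemma \ref{ray}. Then $u-v$ is flat. For $\ep\in R_\theta$, the constant $\pr\ep{u-v}$ tends to $0$, so it is $0$. By Lemma \ref{ray} again, $u-v\in M_\theta$. Thus $u$ is moderate on each chosen radius. By \eqref{PL} it is moderate on the punctured disks, and so it is meromorphic.
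\end{proof}

\begin{lem}\label{bound}
Let $\gamma\in\sC_1$ be a cycle such that $(\eta,\gamma)=0$ for all $\eta\in\Gamma(X,E\otimes\omega(*D))$. Then $\gamma$ is a boundary.
\end{lem}

\begin{proof}
By Theorem \ref{straight} we may assume that $\gamma$ is a sum of radii and a chain in $U$. Choose a piecewise smooth triangulation of $X$ in which each disk is a union of triangles that are sectors, and the radii occurring in $\gamma$ are edges. The complement of the open disks is a deformation retract of $U$. The part of $\gamma$ in $U$ has its boundary at vertices, so it is homologous to a simplicial chain on this complement. We may therefore assume that $\gamma$ is simplicial.

Let $\sA_N^{p,q}$ be the Fr\'echet space of smooth $(p,q)$-forms on $X$ with values in $E(ND)$, and let $\sA^{p,q}$ be the union over $N$. Because of the rapid decay, $\phi\mapsto(\phi,\gamma)$ is given on $\sA^{1,0}_N$ by a finite measure, for every $N$. By (C), the map $\db:\sA_N^{1,0}\to\sA_N^{1,1}$ is onto for large $N$. Its kernel consists of meromorphic forms, and these pair to zero with $\gamma$. So
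\begin{equation}\label{F}
F(\db\phi)=(\phi,\gamma),\qquad\phi\in\sA^{1,0},
\end{equation}
defines a linear form $F$ on $\sA^{1,1}$. It is continuous on each $\sA^{1,1}_N$ by the open mapping theorem.

In a local frame of $E(ND)$, equation \eqref{F} says that $F$ is a distribution whose $\db$ is a measure. Locally, then, $F$ is a holomorphic function plus the convolution of $1/\pi z$ with a measure of compact support, and so it is locally integrable. As $N$ is arbitrary, $F=\int_X\pr f{\cdot\,}$ for a locally integrable section $f$ of $E^\vee$ such that $|z|^{-N}|f|$ is integrable near $D$ for every $N$.

We claim that
\begin{equation}\label{Fnabla}
F(\nabla\phi)=(\phi,\gamma)\qquad\text{for all }\phi\in\sA^{1,0}\oplus\sA^{0,1},
\end{equation}
where $\nabla$ is extended to smooth forms as usual. For $\phi$ of type $(1,0)$ we have $\nabla\phi=\db\phi$, so this is \eqref{F}. For $\phi=\nabla\psi$ with $\psi\in\sA^{0,0}$, the left side vanishes because $\nabla^2=0$, and the right side by \eqref{stokes}. These two kinds of forms span, because the $(0,1)$-part of $\nabla\psi$ is $\db\psi$, and $\db:\sA^{0,0}\to\sA^{0,1}$ is onto by (C).

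Taking $\phi$ supported in the interior of a triangle $\sigma$, we see that $f$ is flat there as a distribution. Hence it agrees almost everywhere on $\sigma$ with a flat section $\ep_\sigma$. If $\sigma$ is a sector at a point of $D$, then $\ep_\sigma$ decays rapidly on the closed sector, by \eqref{gronwall}. So $\Gamma=\sum\sigma\otimes\ep_\sigma$, with the triangles positively oriented, lies in $\sC_2$. For $\phi$ with compact support in $U$, Stokes' formula and \eqref{Fnabla} give
$$(\phi,\p\Gamma)=F(\nabla\phi)=(\phi,\gamma).$$
Both $\p\Gamma$ and $\gamma$ are simplicial, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
The map $H^0_{DR}\to H_0^*$ is injective, since $\sC_0$ contains every fiber $E^\vee_x$ with $x\in U$. It is surjective by Lemma \ref{exact} with $\eta=0$.

Let $H'\subset H_1$ be the image of the cycles in $\sC_1'$. It is finite dimensional, because $H_1(U,\sE^\vee)$ is finite dimensional and the chains in $U$ have finite codimension in $\sC_1'$. Suppose $\eta$ pairs to zero with $H'$. Then $\p\gamma\mapsto(\eta,\gamma)$ is a well defined linear form on $\p\sC_1'$. Extend it to $\sC_0$; Lemma \ref{exact} then shows that $\eta$ is exact. So $H^1_{DR}$ injects into $(H')^*$. In particular it is finite dimensional and injects into $H_1^*$. The last assertion is Lemma \ref{bound}.
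\end{proof}

\end{document}
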